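\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\keywords{Surface diffusion, thermal grooving, self-similar solutions}
\subjclass[2020]{53E40, 35C06, 35K55, 34B40}

\begin{document}

\title{Self-similar solutions of Mullins' thermal grooving problem with arbitrary contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Mullins' nonlinear model of thermal grooving has exactly one self-similar solution for every slope at the groove root. The depth of the groove depends analytically on the slope and stays bounded as the slope tends to infinity. We also construct immersed self-similar solutions of surface diffusion for every wedge angle and every contact angle, and show that a sufficiently sharp wedge has no symmetric self-similar solution that is a graph. The tangent angle is written as the linear regularization of a corner plus a correction, obtained by inverting the similarity operator along rays in frequency. An energy identity and an oscillation argument take the place of smallness.
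\end{abstract}

\maketitle

\section{Introduction}

A grain boundary that meets the surface of a heated solid draws the surface into a groove. Mullins~\cite{Mullins} modelled this process by surface diffusion. Place the grain boundary on the vertical axis and, using symmetry, describe the surface by a graph $y=u(t,x)$ over $x\geq0$. With the mobility normalized to one, the equation is
\begin{equation}\label{eq:SD}
 \partial_tu=-\partial_x\left(\frac{\partial_x\kappa}{\sqrt{1+u_x^2}}\right),
 \qquad \kappa=\frac{u_{xx}}{(1+u_x^2)^{3/2}}.
\end{equation}
At the root of the groove the slope $m>0$ is prescribed and no mass crosses the boundary. The surface is initially flat. Thus
\begin{equation}\label{eq:BC}
 u_x(t,0)=m,\qquad \partial_x\kappa(t,0)=0,\qquad u(0,x)=0.
\end{equation}

\subsection{Formulation and self-similar scaling of the grooving problem}
The problem is invariant under $u\mapsto\lambda^{-1}u(\lambda^4t,\lambda x)$. A solution is called self-similar if
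\begin{equation}\label{eq:ansatz}
 u(t,x)=(4t)^{1/4}\,U\bigl((4t)^{-1/4}x\bigr)
\end{equation}
with $U$ smooth on $[0,\infty)$. Its initial trace is $Mx$ exactly when $U(x)/x\to M$.

Equation \eqref{eq:SD} says that the normal velocity equals $-\kappa_{ss}$, where $s$ is arclength. This makes sense for curves that are not graphs. We identify $\R^2$ with $\C$, and for a unit-speed curve $X$ we write
\[
 X'=\tau=e^{i\theta},\qquad n=i\tau,\qquad \kappa=\theta'.
\]

\begin{definition}
Let $|\beta|<\pi/2$. A \emph{profile} is a smooth unit-speed curve $X:[0,\infty)\to\C$ with bounded tangent angle such that, for some $h\in\R$,
\begin{equation}\label{eq:profile}
 \kappa''=-X\cdot n,\qquad X(0)=ih,\qquad \theta(0)=\beta,\qquad \kappa'(0)=0.
\end{equation}
By Lemma~\ref{lem:tail} below, $\theta$ has a limit $\alpha$ at infinity. We then call $X$ an \emph{$(\alpha,\beta)$-profile}.
\end{definition}

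The curves $(4t)^{1/4}X$ move by surface diffusion and meet the vertical axis at a fixed angle with no flux. Mullins' problem is the case $\alpha=0$, $\tan\beta=m$. If $\beta=0$, reflection in the vertical axis gives a smooth solution without boundary that starts from a symmetric wedge.

\subsection{Related work and the main results}
Mullins~\cite{Mullins} solved the linearized problem and derived the $t^{1/4}$ law for the size of the groove. Robertson~\cite{Robertson} computed nonlinear grooves with finite slopes. Wong, Miksis, Voorhees and Davis~\cite{WMVD} computed the two-parameter family of $(\alpha,\beta)$-profiles.

The existence theorems known to us are perturbative. Asai and Giga~\cite{AG} treated small $m$, with the no-flux condition linearized. For entire graphs of small slope, see Koch and Lamm~\cite{KL} and Du and Yip~\cite{DY}. Giga and Katayama~\cite{GK26} recently handled the full boundary conditions in a half-space of any dimension. Their self-similar solutions are close to a plane that already meets the wall at the prescribed angle. In our notation this requires $|\alpha-\beta|$ to be small, and for a flat initial surface it requires $m$ to be small. Rigidity results for entire self-similar graphs are in \cite{RW,GK25}.

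Corners of small slope have also been studied for nonlocal flows; see \cite{GGNP} for the Muskat equation and \cite{AP} for the Hele--Shaw problem with surface tension. Our starting point is the method used by Wan and Yang~\cite{WY} for the three-dimensional Muskat problem with surface tension. They write the profile as the linear regularization of a small cone plus a correction, and they find the correction by inverting the linear similarity operator along rays in frequency. A related Duhamel formula appears in \cite{GGNP}. We apply this method to the tangent angle and remove the restriction on size.

\begin{theorem}[Existence and uniqueness of the groove]\label{t:groove}
For every $m>0$, the problem \eqref{eq:SD}--\eqref{eq:BC} has exactly one self-similar solution. Its profile $U_m$ changes sign infinitely often and satisfies
\[
 U_m'(x)\to0\quad\text{as }x\to\infty,\qquad |U_m(x)|\leq\frac{C_m}{1+x}.
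\]
In particular, the initial trace is attained uniformly. The map $m\mapsto U_m(0)$ is real analytic, and
\[
 -3<U_m(0)<0\qquad\text{for all }m>0.
\]
\end{theorem}

\begin{theorem}[Arbitrary wedge and contact angles]\label{t:general}
For all $\alpha,\beta\in(-\pi/2,\pi/2)$ there is an $(\alpha,\beta)$-profile. It satisfies $\sup_s|X(s)-se^{i\alpha}|<\infty$, so $(4t)^{1/4}X$ converges to the ray of angle $\alpha$ in Hausdorff distance as $t\downarrow0$. If $\alpha\beta\leq0$ and $|\beta-\alpha|<\pi/2$, the profile can be chosen with
\[
 \sup_s|\theta(s)-\alpha|<\pi/2,
\]
so that it is a graph over the line containing the initial ray.
\end{theorem}

The last assertion covers every groove and every symmetric wedge. For a sharp wedge, however, the two symmetric halves collide.

\begin{theorem}[Sharp wedges]\label{t:sharp}
There is $\alpha_0<\pi/2$ such that, for $\alpha_0<\alpha<\pi/2$, every $(\alpha,0)$-profile with $|\theta|\leq\pi$ enters the half-plane $\{\Re X<0\}$. For such $\alpha$, equation \eqref{eq:SD} on the line has no even self-similar solution with initial trace $|x|\tan\alpha$. The symmetric curve given by the last assertion of Theorem~\ref{t:general} then intersects itself for every $t>0$.
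\end{theorem}

\begin{remark}[Depth of the groove]
The linearized equation gives $-U_m(0)\approx0.55\,m$, which is unbounded in $m$. Theorem~\ref{t:groove} shows that the nonlinear depth saturates. The constant $3$ is not optimal.
\end{remark}

\begin{remark}[Scope of the results]
Uniqueness in Theorem~\ref{t:groove} holds among all self-similar graphs with zero initial trace, with no assumption on size or decay. We do not prove uniqueness in Theorem~\ref{t:general}, and its profiles may cross the wall. We do not study stability under the flow.
\end{remark}

\subsection{Main difficulties and outline of the proof}
The equation is of fourth order, so no comparison principle is available. In graph coordinates it is also quasilinear and degenerates at large slopes. In arclength, however, the profile equation becomes
\begin{equation}\label{eq:semilinear}
 \mathcal L\theta
 =\left(-\theta'''(0)\tan\beta+\int_0^s(\theta'')^2-\theta'\theta''\right)\theta',
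 \qquad \mathcal L:=\partial_s^4-s\partial_s.
\end{equation}
The left side is the linear similarity operator, and the right side is a polynomial of lower order. We look for
\[
 \theta=\beta+(\alpha-\beta)u_*+\mathcal L^{-1}F,
 \qquad u_*=e^{-\partial_s^4/4}\operatorname{sgn}.
\]
The raywise inverse gains four derivatives and a weight. Hence \eqref{eq:semilinear} is a compact fixed-point problem for $F\in L^2$.

Three further steps are needed for large angles. First, an energy identity gives a priori bounds, and degree theory then gives existence. Second, the curvature solves a linear third-order equation. Its oscillation properties prevent the curve from becoming perpendicular to its asymptote. Third, the geometry of the first arc of the groove yields explicit bounds that are uniform in $m$. These make the linearized problem injective, and uniqueness follows by continuation to $m=0$.

Section~\ref{s:linear} treats the linear operator, and Section~\ref{s:apriori} contains the a priori estimates. Section~\ref{s:shape} describes the shape of graph profiles. The fixed-point argument and the proofs of the theorems are in Section~\ref{s:fixed}.

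\section{Analysis of the linear similarity operator}\label{s:linear}

We identify functions in $L^2(0,\infty)$ with their odd extensions. The next proposition is the fourth-order analogue of the inverse estimate in \cite{WY}.

\begin{proposition}[Raywise inverse]\label{prop:inverse}
For odd $F\in L^2(\R)$, define $v=\mathcal L^{-1}F$ by
\begin{equation}\label{eq:ray}
 \widehat v(\omega)
 =\frac1\omega\int_0^\omega e^{(\sigma^4-\omega^4)/4}\widehat F(\sigma)\,d\sigma
 =\int_0^1e^{-(1-t^4)\omega^4/4}\widehat F(t\omega)\,dt.
\end{equation}
Then $v$ is odd, $\mathcal Lv=F$, and $\|v\|_{H^4}+\|sv'\|_{L^2}\leq C\|F\|_{L^2}$.
\end{proposition}

\begin{proof}
On the Fourier side, $\mathcal Lv=F$ reads $(\omega\widehat v)'+\omega^4\widehat v=\widehat F$, and \eqref{eq:ray} solves this equation. Minkowski's inequality in the second formula gives $\|v\|_{L^2}\leq2\|F\|_{L^2}$.

On the positive ray, $\widehat F\mapsto\omega^4\widehat v$ has kernel $\omega^3e^{(\sigma^4-\omega^4)/4}\mathbf 1_{\{\sigma<\omega\}}$. Its integral in $\omega$ equals $1$. Its integral in $\sigma$ is at most $4$, because $\omega^4-\sigma^4\geq\omega^3(\omega-\sigma)$. Schur's test gives $\|v''''\|_{L^2}\leq2\|F\|_{L^2}$. Finally, $sv'=v''''-F$.
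\end{proof}

The regularized corner $u_*$ is the odd function with $\widehat{u_*'}(\omega)=2e^{-\omega^4/4}$. Thus $u_*'$ is a Schwartz function and $u_*(+\infty)=1$.

\begin{lemma}\label{lem:kernel}
We have $\mathcal Lu_*=0$. Every odd distributional solution of $\mathcal Lv=0$ with $v'\in L^2$ is a multiple of $u_*$.
\end{lemma}

\begin{proof}
For $g=v'$, the equation $g'''=sg$ is equivalent to $\widehat g\,'=-\omega^3\widehat g$.
\end{proof}

\section{Monotone quantities and a priori estimates}\label{s:apriori}

For a profile $X$, put
\[
 \xi=X\cdot\tau,\qquad \eta=X\cdot n,\qquad R=|X|,\qquad j=\kappa'.
\]
Then
\begin{equation}\label{eq:system}
 \kappa'=j,\qquad j'=-\eta,\qquad \eta'=-\kappa\xi,\qquad \xi'=1+\kappa\eta,
\end{equation}
with $j(0)=0$, $\xi(0)=h\sin\beta$ and $\eta(0)=h\cos\beta$. In particular, profiles are real analytic, $RR'=\xi$, and $\kappa'''=\xi\kappa$. If $\kappa\equiv0$, then $X(s)=se^{i\beta}$. We call all other profiles \emph{nontrivial}.

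We use the two quantities
\[
 G:=\xi+\kappa j,\qquad E:=\kappa j'-\tfrac12j^2.
\]
By \eqref{eq:system},
\begin{equation}\label{eq:monotone}
 (R^2+\kappa^2)'=2G,\qquad G'=1+j^2,\qquad E'=\xi\kappa^2.
\end{equation}
Convexity identities of the first kind are used in \cite{RW,GK25}. The quantity $E$ is classical in the oscillation theory of third-order equations; see \cite{Lazer}.

Where $R>0$, any continuous branch $\phi$ of $\arg X$ satisfies
\begin{equation}\label{eq:polar}
 \phi'=j'/R^2,\qquad \xi=R\cos(\theta-\phi),\qquad \eta=-R\sin(\theta-\phi).
\end{equation}
On a half-line where $\xi>0$, we choose the branch with $|\theta-\phi|<\pi/2$.

\subsection{Behavior at infinity}

\begin{lemma}\label{lem:finite}
Every profile has $j\in L^2(0,\infty)$ and $\kappa\in L^\infty(0,\infty)$.
\end{lemma}

\begin{proof}
Since $\theta$ is bounded, there are points $s_N\in[N,N+1]$ at which $\kappa$ is bounded independently of $N$. By \eqref{eq:monotone},
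\[
 \tfrac12(R^2+\kappa^2)(s)=c_0+c_1s+\tfrac12s^2+\int_0^s(s-r)j(r)^2\,dr.
\]
As $R\leq|h|+s$, we get $\int_0^{s_N}(1-r/s_N)j^2\,dr\leq C$. Hence $j\in L^2$. On $[N,N+1]$ we then have $|\kappa-\kappa(s_N)|\leq\|j\|_{L^2}$.
\end{proof}

\begin{lemma}[Alternation of signs]\label{lem:alternation}
Let $X$ be a nontrivial profile and let $a\geq0$.
\begin{enumerate}
\item[(i)] Suppose that $\xi>0$ at every zero of $\eta$ in $[a,\infty)$. Then at no point of $[a,\infty)$ are $\kappa,j,j'$ all nonnegative or all nonpositive.
\item[(ii)] Suppose that $\xi>0$ on $[a,\infty)$. Then $E<0$ on $[a,\infty)$, and
\[
 \sup_{[a,\infty)}j^2\leq\max\{j(a)^2,-2E(a)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that all three are nonnegative at $s$; the other case is symmetric. They do not all vanish, since $\kappa'''=\xi\kappa$ and $\kappa\not\equiv0$. All three are then positive just after $s$. This is clear if $j'(s)>0$. If $j'(s)=0$, it follows from $\xi(s)>0$ and $j''=\xi\kappa$. At a first later zero of $j'$ we would have $j''\leq0$, whereas $\xi\kappa>0$ there. So $j$ is positive and increasing from then on, which contradicts $j\in L^2$.

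(ii) The function $E$ is strictly increasing on $[a,\infty)$. If $E\geq0$ somewhere, then $(\kappa^2)''=3j^2+2E$ is eventually bounded below by a positive constant. This contradicts $\kappa\in L^\infty$.

If $j(s)^2>j(a)^2$ for some $s>a$, then $j^2$ has an interior local maximum of size at least $j(s)^2$, because $j\in L^2$. At that point $j'=0$, so $j^2=-2E\leq-2E(a)$.
\end{proof}

\begin{lemma}[Uniform tail estimates]\label{lem:tail}
For every profile, $\theta$ has a limit $\alpha$ at infinity. If
\begin{equation}\label{eq:A}
 |h|+\|\kappa\|_{L^\infty}+\|j\|_{L^2}\leq A,
\end{equation}
then there are $S$ and $C$, depending only on $A$, such that
\[
 \|\xi-s\|_{L^\infty}+\|j\|_{L^\infty}+\|\kappa\|_{L^2}\leq C,
\]
and such that $\xi\geq s/2$ and $|\phi-\alpha|\leq Cs^{-2}$ for $s\geq S$.
\end{lemma}

\begin{proof}
We may assume that $X$ is nontrivial. The bounds $|j'|\leq A+s$ and $\|j\|_{L^2}\leq A$ give $|j(s)|\leq C(1+s)^{1/3}$. Also $|G-s|\leq A+A^2$. Hence $\xi=G-\kappa j\geq s/2$ for $s\geq S$.

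Since $|E(S)|\leq C$, Lemma~\ref{lem:alternation}(ii) bounds $j$, and therefore $\xi-s$. It also gives $\int_S^\infty\xi\kappa^2\leq-E(S)$, which bounds $\|\kappa\|_{L^2}$.

On $[S,\infty)$ the function $R$ increases to infinity. Integration by parts in \eqref{eq:polar} shows that $\phi$ has a limit $\alpha$, and that
\begin{equation}\label{eq:phi}
 \phi(s)-\alpha=\frac{j(s)}{R(s)^2}+\int_s^\infty j\,(R^{-2})'\,dr.
\end{equation}
The right side is at most $2\|j\|_{L^\infty}R(s)^{-2}$ in absolute value. Finally, $\cos(\theta-\phi)=\xi/R\to1$, so $\theta\to\alpha$.
\end{proof}

\begin{lemma}[Oscillation about the asymptote]\label{lem:oscillation}
Let $X$ be a nontrivial $(\alpha,\beta)$-profile. Then $\kappa$ has arbitrarily large zeros. If $\kappa(a)=0$ and $\xi>0$ on $[a,\infty)$, then
\[
 j(a)\bigl(\phi(a)-\alpha\bigr)>0,
 \qquad |\theta-\alpha|<\pi/2\quad\text{on }[a,\infty).
\]
In particular, $\phi-\alpha$ changes sign at arbitrarily large $s$.
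\end{lemma}

\begin{proof}
Suppose that $\kappa>0$ and $\xi>0$ on a half-line. Then $\kappa''$ is increasing, so $\kappa''\leq0$ because $\kappa$ is bounded. A positive concave function on a half-line is nondecreasing, which contradicts $\kappa\in L^2$. The case $\kappa<0$ is symmetric.

At a zero $a$ as in the statement, $j(a)^2=-2E(a)>0$. By Lemma~\ref{lem:alternation}(ii), $|j|\leq|j(a)|$ on $[a,\infty)$. Formula \eqref{eq:phi} holds at $s=a$, and its integral is smaller than $|j(a)|/R(a)^2$ in absolute value. So $\phi(a)-\alpha$ has the sign of $j(a)$. These signs alternate at consecutive zeros of $\kappa$, since the zeros are simple.

If $\theta$ takes a value below $\alpha$ on $[a,\infty)$, it attains its minimum there at a point $b$ with $\kappa(b)=0$ and $j(b)>0$. Then $\theta(b)>\phi(b)-\pi/2>\alpha-\pi/2$. The upper bound is proved in the same way.
\end{proof}

\subsection{The energy identity}

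\begin{lemma}\label{lem:energy}
For every $(\alpha,\beta)$-profile and every $s\geq0$,
\begin{equation}\label{eq:energy-s}
 \int_s^\infty\bigl(j^2+1-\cos(\theta-\alpha)\bigr)\,dr=X(s)\cdot e^{i\alpha}-G(s).
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
 \int_0^\infty\bigl(j^2+1-\cos(\theta-\alpha)\bigr)\,ds=h(\sin\alpha-\sin\beta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:monotone}, the derivative of $X\cdot e^{i\alpha}-G$ is minus the integrand. So it suffices to show that this function tends to zero along a sequence. We may assume that $X$ is nontrivial. By Lemma~\ref{lem:oscillation} and Rolle's theorem, $\eta=-\kappa''$ has arbitrarily large zeros. At these points $\xi=R$, and
\[
 X\cdot e^{i\alpha}-G=R\bigl(\cos(\phi-\alpha)-1\bigr)-\kappa j.
\]
This tends to zero by Lemma~\ref{lem:tail}. Here $\kappa\to0$ because $\kappa\in L^2$ and $j$ is bounded.
\end{proof}

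\begin{proposition}[A priori bounds]\label{prop:apriori}
Let $X$ be an $(\alpha,\beta)$-profile.
\begin{enumerate}
\item[(i)] If $|h|\leq L$, then \eqref{eq:A} holds with $A$ depending only on $L$.
\item[(ii)] If $|\alpha|,|\beta|\leq\pi/2-\delta$ with $\delta>0$, then $|h|\leq C_\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may take $L>0$. The left side of \eqref{eq:energy} is at most $2L$, which bounds $\|j\|_{L^2}$. Suppose that $|\kappa(s)|=K>0$, and let $\ell=K^2/(8L)$. By the Cauchy--Schwarz inequality, $K/2\leq|\kappa|\leq3K/2$ on $[s,s+\ell]$. Using $\theta$ as the variable of integration on this interval, we obtain
\[
 2L\geq\int_s^{s+\ell}\bigl(1-\cos(\theta-\alpha)\bigr)\,dr
 \geq\frac{2}{3K}\left(\frac{K\ell}{2}-2\right).
\]
This bounds $K$.

(ii) Let $L=|h|$, and let $\rho=\min R$ be attained at $\bar s$. Then $\bar s\geq L-\rho$, and so
\[
 \int_0^{\bar s}\bigl(1-\cos(\theta-\alpha)\bigr)\,ds
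 =\bar s-X(\bar s)\cdot e^{i\alpha}+h\sin\alpha
 \geq L-2\rho+h\sin\alpha.
\]
Inserting this in \eqref{eq:energy} gives
\begin{equation}\label{eq:rho}
 \|j\|_{L^2}^2+L(1-|\sin\beta|)\leq2\rho.
\end{equation}
It remains to bound $\rho$, and we may assume that $\rho>0$.

By \eqref{eq:energy-s}, $R\geq G\geq s-L$. Since also $R\geq\rho$ and $L\leq C_\delta\rho$, we have $\int_0^\infty R^{-6}\,ds\leq C_\delta\rho^{-5}$. The curve starts on the vertical axis and has asymptotic direction $e^{i\alpha}$. Its polar angle therefore changes by at least $\delta$. Using \eqref{eq:polar}, $j(0)=0$ and \eqref{eq:rho}, we find
\[
 \delta\leq\left|\int_0^\infty\frac{j'}{R^2}\,ds\right|
 \leq2\int_0^\infty\frac{|j|}{R^3}\,ds
 \leq C_\delta\,\rho^{1/2}\rho^{-5/2}.
\]
Hence $\rho\leq C_\delta$.
\end{proof}

\section{The shape of graph profiles}\label{s:shape}

\subsection{The first arc}
The next proposition shows that a graph over the asymptote cannot develop a tangent perpendicular to it.

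\begin{proposition}\label{prop:graph}
Let $-\pi/2<\alpha\leq0$ and $\alpha<\beta<\alpha+\pi/2$. Let $X$ be an $(\alpha,\beta)$-profile with $|\theta-\alpha|\leq\pi/2$. Then $h<0$, and there are points $0<s_\eta<s_\kappa$ such that:
\begin{enumerate}
\item[(i)] $\kappa<0$ on $[0,s_\kappa)$, $\kappa(s_\kappa)=0$, and $j>0$ on $(0,s_\kappa]$;
\item[(ii)] $\eta<0$ on $[0,s_\eta)$ and $\eta>0$ on $(s_\eta,s_\kappa]$, and $\xi(s_\eta)>0$;
\item[(iii)] $\xi>0$ on $[s_\kappa,\infty)$.
\end{enumerate}
Moreover, $\sup|\theta-\alpha|<\pi/2$.
\end{proposition}

\begin{proof}
The profile is nontrivial, so \eqref{eq:energy} gives $h<0$. Hence $\eta(0)<0$. Put $\vartheta=\theta-\alpha$ and write $X=e^{i\alpha}(p+iq)$. Then
\[
 p=\xi\cos\vartheta-\eta\sin\vartheta,\qquad
 \xi=p\cos\vartheta+q\sin\vartheta,\qquad
 \eta=q\cos\vartheta-p\sin\vartheta.
\]
We have $p(0)=h\sin\alpha\geq0$, $p'=\cos\vartheta\geq0$ and $p'(0)>0$. So $p>0$ for $s>0$, and the first formula shows that $\xi>0$ at every zero of $\eta$. Lemma~\ref{lem:alternation}(i) therefore applies on $[0,\infty)$.

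Since $j(0)=0$ and $j'(0)>0$, that lemma gives $\kappa(0)<0$. Let $s_\kappa$ be the first zero of $\kappa$, which exists by Lemma~\ref{lem:oscillation}. There $j\geq0$, and Lemma~\ref{lem:alternation}(i) forces $j'(s_\kappa)<0$ and $j(s_\kappa)>0$.

At each zero of $\eta$ in $(0,s_\kappa)$ we have $\eta'=-\kappa\xi>0$. So there is exactly one such zero $s_\eta$. Thus $j$ increases on $[0,s_\eta]$ and then decreases to $j(s_\kappa)>0$. This proves (i) and (ii).

We claim that $\xi(s_\kappa)=G(s_\kappa)$ is positive. If $q(s_\kappa)<0$, then $\eta(s_\kappa)>0$ implies $\sin\vartheta(s_\kappa)<0$, and so $\xi(s_\kappa)>0$. If $q(s_\kappa)\geq0$, then
\[
 s_\kappa\geq|q(0)|=|h|\cos\alpha\geq|h|\sin\beta=-G(0),
\]
and the claim follows from $G'=1+j^2$.

Suppose that $\xi$ has a first zero after $s_\kappa$. At that point $\xi'\leq0$, so $\kappa j'\geq1$. Also $\kappa j=G>0$. Then $\kappa,j,j'$ have the same sign, which is impossible. This proves (iii).

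Lemma~\ref{lem:oscillation} now gives $|\vartheta|<\pi/2$ on $[s_\kappa,\infty)$. On $[0,s_\kappa]$ the function $\vartheta$ decreases from $\beta-\alpha<\pi/2$. Since $\vartheta\to0$, the last assertion follows.
\end{proof}

\subsection{Explicit bounds for the groove}

\begin{proposition}\label{prop:explicit}
Let $0<\beta<\pi/2$, and let $X$ be a $(0,\beta)$-profile with $|\theta|\leq\pi/2$. Then $-3<h<0$. Moreover, there is $s_\theta>0$ such that
\[
 \theta(s_\theta)=0,\qquad j\tan\theta\geq0\quad\text{on }[0,s_\theta],
\]
and such that, with $K:=\sup_{[s_\theta,\infty)}|\kappa|$,
\begin{equation}\label{eq:key}
 K^4+\sup_{[0,\infty)}\bigl(\tfrac12j^2+\kappa j'\bigr)<\tfrac52.
\end{equation}
\end{proposition}

\begin{proof}
Put $d=-h>0$ and $J=j(s_\eta)$. The curve is a graph in the right half-plane, so $\phi$ is the principal polar angle and $\phi(0)=-\pi/2$.

\emph{Step 1: The points $s_\theta$ and $s_\xi$.}
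Lemma~\ref{lem:oscillation} gives $\phi(s_\kappa)>0$. Since $\phi$ decreases on $[s_\eta,s_\kappa]$, we have $\theta(s_\eta)=\phi(s_\eta)>0$. At $s_\kappa$ we have $0<\phi-\theta<\pi/2$, while \eqref{eq:energy-s} gives $\cos\phi>\cos(\phi-\theta)$. Hence $\theta(s_\kappa)<0$. The first zero $s_\theta$ of $\theta$ thus lies in $(s_\eta,s_\kappa)$, and $j\tan\theta\geq0$ on $[0,s_\theta]$.

Because $\Im X(s_\eta)>0$, we have $s_\eta>d$, and so $G(s_\eta)>0$. It follows that $\xi=G-\kappa j>0$ on $[s_\eta,s_\kappa]$, and hence on $[s_\eta,\infty)$. By Lemma~\ref{lem:alternation}(ii), $E<0$ and $|j|\leq J$ on this half-line. On $[0,s_\eta]$ we have $\kappa j'\leq0$ and $0\leq j\leq J$. Since $\frac12j^2+\kappa j'=j^2+E$, we conclude that
\begin{equation}\label{eq:J}
 \tfrac12j^2+\kappa j'\leq J^2\qquad\text{on }[0,\infty).
\end{equation}

On $[0,s_\eta]$ we have $\xi'=1+\kappa\eta\geq1$, and $\xi(0)<0<\xi(s_\eta)$. Let $s_\xi$ be the zero of $\xi$ in this interval. Put $\rho=R(s_\xi)$ and $\gamma=\theta(s_\xi)\in(0,\pi/2)$. Then
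\[
 X(s_\xi)=\rho(\sin\gamma-i\cos\gamma).
\]

\emph{Step 2: The energy of the tail.}
The arc $X([0,s_\eta])$ is concave, so it lies below its tangent line at $s_\xi$. Thus $R\cos(\phi-\gamma+\pi/2)\geq\rho$ on this arc. The angle $\phi$ increases along it and covers $[-\pi/2,0]$. By \eqref{eq:polar},
\begin{equation}\label{eq:area}
 J=\int_0^{s_\eta}R^2\phi'\,ds\geq\rho^2(\tan\gamma+\cot\gamma)\geq2\rho^2.
\end{equation}
Since $\eta'=|\kappa|\xi$ on $[0,s_\eta]$, the maximum of $j'=-\eta$ on this interval is $\rho$. Therefore
\[
 \int_0^{s_\eta}j^2\,ds\geq\frac{J^3}{3\rho}.
\]
Also $s_\xi\geq d-\rho\cos\gamma$, so
\[
 \int_0^{s_\xi}(1-\cos\theta)\,ds=s_\xi-\rho\sin\gamma\geq d-\sqrt2\,\rho.
\]
Set $I_1=\int_{s_\theta}^\infty(1-\cos\theta)\,ds$ and $I_2=\int_{s_\theta}^\infty j^2\,ds$. The total energy in \eqref{eq:energy} is at most $d$. Using \eqref{eq:area}, we obtain
\begin{equation}\label{eq:tailenergy}
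 I_1+I_2\leq\sqrt2\,\rho-\frac{J^3}{3\rho}\leq\sqrt J\,(1-z),
 \qquad z:=\frac{\sqrt2}{3}J^2.
\end{equation}
In particular $z\leq1$. Note that $J^2\leq2.13\,z$ and $J\leq1.46\sqrt z$.

\emph{Step 3: The curvature of the tail.}
Take all norms on $(s_\theta,\infty)$. For $|\theta|\leq\pi/2$ we have $\theta^2\leq\frac{\pi^2}{4}(1-\cos\theta)$. Since $\theta(s_\theta)=0$, integration by parts gives
\[
 \|\kappa\|_{L^2}^2=-\int_{s_\theta}^\infty\theta j\,ds\leq\frac\pi2(I_1I_2)^{1/2}.
\]
Moreover, $K^2\leq2\|\kappa\|_{L^2}\|j\|_{L^2}$. Hence
\[
 K^4\leq2\pi I_1^{1/2}I_2^{3/2}\leq\frac{3\sqrt3\,\pi}{8}(I_1+I_2)^2\leq2.1\,J(1-z)^2.
\]
As $\sqrt z(1-z)\leq0.4$ on $[0,1]$, this gives $K^4\leq1.23(1-z)$. So $K^4+J^2\leq2.13$, and \eqref{eq:key} follows from \eqref{eq:J}.

\emph{Step 4: The depth.}
On $[0,s_\xi]$ the function $k=-\kappa$ is positive and concave, with $k'(0)=0$. Thus $k(s)\geq k(0)(1-s/s_\xi)$. Also $k'''=\xi k\leq-(s_\xi-s)k$. Taylor's formula gives
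\[
 0<k(s_\xi)\leq k(0)-\frac{k(0)}{2s_\xi}\int_0^{s_\xi}(s_\xi-s)^4\,ds
 =k(0)\left(1-\frac{s_\xi^4}{10}\right).
\]
So $s_\xi<1.8$. By \eqref{eq:area}, $\rho\leq\sqrt{J/2}<0.9$. Therefore $d\leq s_\xi+\rho<3$.
\end{proof}

\section{The fixed-point construction}\label{s:fixed}

\subsection{Fixed-point formulation}
Fix $\alpha\in(-\pi/2,\pi/2)$. For $|\beta|<\pi/2$ and $F\in L^2(0,\infty)$, define
\begin{align}
 \theta&=\beta+(\alpha-\beta)u_*+\mathcal L^{-1}F,\label{eq:theta}\\
 \xi&=s-\theta'''(0)\tan\beta+\int_0^s(\theta'')^2-\theta'\theta'',\label{eq:xi}\\
 \mathcal T(\beta,F)&=(\xi-s)\theta'\qquad\text{on }(0,\infty).\notag
\end{align}

\begin{lemma}\label{lem:map}
The map $\mathcal T$ is real analytic with values in $L^2(0,\infty)$. For $\beta$ in a compact interval, it sends bounded sets to relatively compact sets. Also $\|\mathcal T(\alpha,F)\|_{L^2}\leq C\|F\|_{L^2}^2$ for $\|F\|_{L^2}\leq1$. The fixed points of $\mathcal T(\beta,\cdot)$ correspond one-to-one, through \eqref{eq:theta}, to the $(\alpha,\beta)$-profiles.
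\end{lemma}

\begin{proof}
By Proposition~\ref{prop:inverse}, $\theta'$ depends affinely and boundedly on $(\beta,F)$ in the norm $\|\theta'\|_{H^3}+\|s\theta'\|_{L^2}$. This gives analyticity and the quadratic bound. A bounded sequence in this norm has a subsequence converging in $L^2$, and by interpolation also in $H^{11/4}\subset C_b^2$. Along it, $\xi-s$ converges uniformly. This proves compactness.

Let $F$ be a fixed point. Then $\theta''''=\xi\theta'$ and $\xi'=1-\theta'\theta'''$. The curve
\[
 X:=(\xi-i\theta''')e^{i\theta}
\]
therefore satisfies $X'=e^{i\theta}$, $X\cdot n=-\theta'''$ and $X(0)=-i\theta'''(0)/\cos\beta$. It is smooth by \eqref{eq:system}. Since $\theta-\beta$ is odd and $C^3$, we have $\theta(0)=\beta$ and $\theta''(0)=0$. Finally, $\theta\to\alpha$.

Conversely, every $(\alpha,\beta)$-profile satisfies \eqref{eq:xi}, by \eqref{eq:monotone}. Lemma~\ref{lem:tail} shows that $F:=(\xi-s)\kappa$ lies in $L^2$. The odd extension of $\theta-\beta$ is $C^3$ and solves $\mathcal L(\theta-\beta)=F$. Lemma~\ref{lem:kernel} and the limit at infinity then give \eqref{eq:theta}.
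\end{proof}

We use the Leray--Schauder continuation theorem \cite{LS} in the following form. Let $B$ be a Banach space, and let $\mathcal T:[a,b]\times B\to B$ be continuous and compact. Suppose that the fixed points are uniformly bounded, and that $I-\mathcal T(a,\cdot)$ has nonzero degree on a ball containing them. Then the set of pairs $(\beta,F)$ with $F=\mathcal T(\beta,F)$ contains a connected subset that meets both $\{a\}\times B$ and $\{b\}\times B$.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Denote the prescribed root angle by $\beta_1$. If $\beta_1=\alpha$, take the ray. Complex conjugation changes the signs of both angles, so we may assume that $\beta_1>\alpha$.

For $\beta\in[\alpha,\beta_1]$, Proposition~\ref{prop:apriori} and Lemma~\ref{lem:tail} bound $F=(\xi-s)\kappa$ in $L^2$, uniformly over all fixed points. For $\beta=\alpha$, identity \eqref{eq:energy} shows that $F=0$ is the only fixed point. Its index is one, by the quadratic bound in Lemma~\ref{lem:map}. Hence a connected set $\mathcal C$ of fixed points joins $(\alpha,0)$ to $\beta=\beta_1$. This proves existence. The bound on $X-se^{i\alpha}$ follows from \eqref{eq:energy-s} and Lemma~\ref{lem:tail}.

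Now suppose that $\alpha\beta_1\leq0$ and $\beta_1-\alpha<\pi/2$. Then $\alpha\leq0$. The subset of $\mathcal C$ on which $\sup|\theta-\alpha|<\pi/2$ is open and contains $(\alpha,0)$. It is closed by Proposition~\ref{prop:graph}. It is therefore all of $\mathcal C$.
\end{proof}

\subsection{Nondegeneracy of the groove}
We need the Hardy--Littlewood inequality \cite[Theorem~259]{HLP}, which states that
\begin{equation}\label{eq:HL}
 \|w'\|_{L^2}^2\leq2\|w\|_{L^2}\|w''\|_{L^2}
\end{equation}
for $w\in H^2$ on a half-line.

\begin{proposition}\label{prop:nondegenerate}
Let $\alpha=0$ and $0\leq\beta<\pi/2$. If $F$ is a fixed point whose profile satisfies $|\theta|\leq\pi/2$, then $I-D_F\mathcal T(\beta,F)$ is invertible.
\end{proposition}

\begin{proof}
For $\beta=0$ we have $F=0$, and the operator is the identity. Let $\beta>0$. Since $D_F\mathcal T$ is compact, it suffices to prove injectivity.

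Let $\dot F$ lie in the kernel, and use dots for the corresponding variations. Thus $\dot\theta=\mathcal L^{-1}\dot F\in H^4$, with $\dot\theta(0)=\dot\theta''(0)=0$. Also $\dot\eta=-\dot\theta'''$, the function $\dot\xi$ is bounded, and the linearization of \eqref{eq:system} holds.

\emph{Step 1: An equation for the normal variation.}
The normal and tangential components of $\dot X$ are
\[
 f=\dot\eta+\xi\dot\theta,\qquad g=\dot\xi-\eta\dot\theta.
\]
The linearized system gives $g'=\kappa f$ and $\dot\theta=f'+\kappa g$. Since $\dot X(0)$ is vertical, $g(0)=f(0)\tan\beta$. Hence
\begin{equation}\label{eq:linBC}
 f'(0)=-\kappa(0)f(0)\tan\beta,\qquad (\xi f-\eta g)(0)=0.
\end{equation}
Next,
\[
 \dot\theta'''=\xi\dot\theta-f=(\xi f-\eta g)'-2f.
\]
With $w(s)=\int_0^sf$, integration yields
\begin{equation}\label{eq:w1}
 \xi w'-2w=\dot\theta''+\eta g.
\end{equation}
Differentiating $\dot\theta=f'+\kappa g$ twice gives $\dot\theta''+\eta g=f'''+(\kappa^2f)'+\kappa jf$. Therefore
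\begin{equation}\label{eq:w2}
 f'''+(\kappa^2f)'+(\kappa j-\xi)f+2w=0.
\end{equation}

\emph{Step 2: Decay.}
The right side of \eqref{eq:w1}, which we call $H$, lies in $L^2$, because $g$ is bounded and $\eta=-\theta'''\in L^2$. Since $\xi=s+O(1)$, nonzero solutions of $\xi w'=2w$ grow like $s^2$. But $f=o(s)$, so $w=o(s^2)$. Variation of constants from infinity then gives, for large $s$,
\[
 |w(s)|\leq Cs^2\int_s^\infty|H(r)|\,r^{-3}\,dr.
\]
By the Minkowski and Cauchy--Schwarz inequalities, $w\in L^2$ and $sw^2\to0$. Equation \eqref{eq:w1} now gives $f\in L^2$. The functions $f'=\dot\theta-\kappa g$ and $f''=\dot\theta'-jg-\kappa^2f$ are then bounded and square integrable.

\emph{Step 3: Coercivity.}
Multiply \eqref{eq:w2} by $w$ and integrate. We use $w(0)=0$ and $(\xi-\kappa j)'=1-j^2-2\kappa j'$. By Step 2 there are no boundary terms at infinity, and we obtain
\begin{equation}\label{eq:form}
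 f(0)f'(0)+\int_0^\infty\bigl((f')^2-\kappa^2f^2\bigr)\,ds
 +\int_0^\infty\bigl(\tfrac52-\tfrac12j^2-\kappa j'\bigr)w^2\,ds=0.
\end{equation}
Let $s_\theta$ and $K$ be as in Proposition~\ref{prop:explicit}. We have the pointwise identity
\[
 (f')^2-\kappa^2f^2=(f'+\kappa f\tan\theta)^2+jf^2\tan\theta-(\kappa f^2\tan\theta)'.
\]
Together with \eqref{eq:linBC} and the properties of $s_\theta$, it shows that
\[
 f(0)f'(0)+\int_0^{s_\theta}\bigl((f')^2-\kappa^2f^2\bigr)\,ds\geq0.
\]
On $(s_\theta,\infty)$, inequality \eqref{eq:HL} gives $K^2\|f\|_{L^2}^2\leq\|f'\|_{L^2}^2+K^4\|w\|_{L^2}^2$. Thus \eqref{eq:form} implies
\[
 \int_0^\infty\bigl(\tfrac52-K^4-\tfrac12j^2-\kappa j'\bigr)w^2\,ds\leq0.
\]
By \eqref{eq:key}, $w=0$. Then $f=0$ and $g=0$. Hence $\dot\theta=0$ and $\dot F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groove}]
Let $\beta=\arctan m$. The graph of any self-similar solution of \eqref{eq:SD}--\eqref{eq:BC} is a profile with $|\theta|<\pi/2$. Since $U(x)/x\to0$, Lemma~\ref{lem:tail} shows that its limit angle is $0$. Conversely, every $(0,\beta)$-profile with $|\theta|<\pi/2$ is the graph of such a solution.

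Take $\alpha=0$, and consider
\[
 \mathcal G=\bigl\{(\beta,F):\ 0\leq\beta<\pi/2,\quad F=\mathcal T(\beta,F),\quad \sup|\theta|<\pi/2\bigr\}.
\]
Over a compact interval of $\beta$, the set of all fixed points is compact, by Proposition~\ref{prop:apriori} and Lemmas~\ref{lem:tail} and~\ref{lem:map}. The set $\mathcal G$ is open in it, and it is closed by Proposition~\ref{prop:graph}. By Proposition~\ref{prop:nondegenerate} and the implicit function theorem, $\mathcal G$ is locally the graph of a real analytic function of $\beta$.

The number of points of $\mathcal G$ over $\beta$ is therefore finite and locally constant. It equals one at $\beta=0$, so it equals one for every $\beta\in[0,\pi/2)$. This proves existence and uniqueness. It also shows that $U_m(0)=-\theta'''(0)/\cos\beta$ is analytic in $m$.

The bound on $U_m(0)$ is part of Proposition~\ref{prop:explicit}. Since $U_m=R\sin\phi$ and $U_m'=\tan\theta$ along the curve, the decay and the sign changes follow from Lemmas~\ref{lem:tail} and~\ref{lem:oscillation}.
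\end{proof}

\subsection{Sharp wedges}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Suppose that $\alpha_k\uparrow\pi/2$, and that $X_k$ are $(\alpha_k,0)$-profiles with $|\theta_k|\leq\pi$ and $\Re X_k\geq0$. By \eqref{eq:energy}, $h_k>0$. After passing to a subsequence, either $h_k$ is bounded or $h_k\to\infty$.

Suppose first that $h_k$ is bounded. By Proposition~\ref{prop:apriori}(i), the estimates of Lemma~\ref{lem:tail} hold uniformly in $k$. By \eqref{eq:system}, a subsequence converges locally smoothly to a profile $X$ with $\Re X\geq0$. The bound $|\phi_k-\alpha_k|\leq Cs^{-2}$ shows that its limit angle is $\pi/2$. It is nontrivial, because $\theta(0)=0$. By Lemma~\ref{lem:oscillation}, $\phi$ takes values slightly larger than $\pi/2$, and there $\Re X<0$. This is a contradiction.

Suppose now that $h_k\to\infty$. Put $\ell_k=h_k^{-1/3}$ and
\[
 \Theta_k(\sigma)=\theta_k(\ell_k\sigma),\qquad
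 Z_k(\sigma)=\ell_k^{-1}\bigl(X_k(\ell_k\sigma)-ih_k\bigr).
\]
Then $|Z_k(\sigma)|\leq\sigma$, and \eqref{eq:profile} becomes
\[
 \Theta_k'''=-\cos\Theta_k-\ell_k^4\,Z_k\cdot ie^{i\Theta_k}.
\]
Thus $\Theta_k$ and $\Theta_k'''$ are locally bounded, uniformly in $k$. A subsequence converges in $C^2_{\mathrm{loc}}$ to a function $\Theta$ with $|\Theta|\leq\pi$, $\Theta(0)=0$ and
\[
 \Theta''(\sigma)=-\int_0^\sigma\cos\Theta\leq0.
\]
The sign comes from $\Re Z_k\geq0$.

A bounded concave function on a half-line is nondecreasing, so $\Theta$ increases to a limit in $[0,\pi]$. The cosine of this limit must vanish, since otherwise $|\Theta''|$ would grow linearly. Hence $0\leq\Theta\leq\pi/2$. But then $\Theta''$ is nonincreasing and is negative for $\sigma>0$. This contradicts the boundedness of $\Theta$, and the first assertion follows.

An even self-similar solution with initial trace $|x|\tan\alpha$ restricts to an $(\alpha,0)$-profile with $|\theta|<\pi/2$ and $\Re X\geq0$. So none exists for $\alpha>\alpha_0$. The profile in the last assertion of Theorem~\ref{t:general} has $|\theta|<\pi$. It therefore crosses the vertical axis at some $s>0$, where it meets its mirror image.
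\end{proof}

\end{document}
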